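\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\NE}{NE}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The topology of equilibria in two-player games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, up to homotopy, the Nash equilibrium sets of
two-player games of rank at most $k$ are exactly the nonempty compact
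polyhedra in $\R^k$. For $k\ge 2$ the indices of the components can be
any integers with sum one. Two players therefore suffice to realize
every finite homotopy type. To realize every compact polyhedron up to
homeomorphism, three players are shown to be necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

The Nash equilibria of a finite game form a nonempty compact
semialgebraic set, and with enough players such sets can be as
complicated as one likes. Datta \cite{Dat} realized arbitrary real
varieties by the totally mixed equilibria of three-player games.
Balkenborg and Vermeulen \cite{BV14,BV19} realized compact polyhedra,
up to homeomorphism, by equilibrium components and equilibrium sets
of games with many players. Related theorems on projections of
equilibrium sets and on equilibrium payoffs appear in
\cite{Lev,VV,Vig}. All of these constructions use at least three
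players.

For two players the equilibrium set is a finite union of products of
polytopes \cite{Jan}. It can be a circle \cite{KM}, and its components
can have any index \cite{GSS}. For a zero-sum game it is convex, and
Kannan and Theobald \cite{KT} measure how far a game $(A,B)$ is from
zero-sum by its \textit{rank}, the rank of the matrix $A+B$. This
leaves the problem of which spaces occur as equilibrium sets of
two-player games, and in which rank. As far as we know it has been
open. Up to homotopy we give a complete answer.

\begin{thm}\label{main}
Let $k\ge 1$. A space is homotopy equivalent to the equilibrium set of
a two-player game of rank at most $k$ if and only if it is homotopy
equivalent to a nonempty compact polyhedron $X\subset\R^k$.

If $k\ge2$, the components of $X$ are $X_1,\dots,X_r$, and
$i_1,\dots,i_r$ are integers with sum $1$, then the game can be chosen
so that the equilibrium component corresponding to $X_j$ has index
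$i_j$.
\end{thm}

The indices always sum to $1$, so this is the only relation between
the indices and the homotopy types of the components. Every nonempty
finite complex of dimension $n$ embeds in $\R^{2n+1}$, and hence
occurs in rank at most $2n+1$. In the other direction, the theorem
gives topological lower bounds on rank. For example, the homology of
an equilibrium set is torsion-free in rank at most $3$ (by Alexander
duality), while the homotopy type of the projective plane occurs in
rank $4$.

Our second theorem shows that small payoffs suffice if the rank is
unrestricted, and it determines how many players are needed for
universality up to homeomorphism. Let $Y$ denote the cone on three
points.

\begin{thm}\label{second}
Let $X$ be a nonempty finite simplicial complex.
\begin{enumerate}
\item[(a)] There is a symmetric two-player game with payoffs in
$\{-1,0,1\}$ whose equilibrium set is homotopy equivalent to $X$.
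\item[(b)] There is a three-player game whose equilibrium set is
homeomorphic to $X$.
\item[(c)] For $n\ge1$, no equilibrium component of a two-player game
is homeomorphic to $Y\times[0,1]^{n-1}$.
\end{enumerate}
\end{thm}

To prove Theorem~\ref{main} we write $X$ as the fixed point set of a
piecewise linear self-map of a cube, and subdivide the cube so that
the map is affine on each simplex. The vertices of the subdivision
become the strategies of the first player, whose best replies always
span a simplex. The second player forces the chosen point of that
simplex to be fixed.

Several ingredients have precedents. Adsul, Garg, Mehta and Sohoni
\cite{AGMS} reduced games of rank $k$ to fixed point problems in
dimension $k$, and the easy direction of Theorem~\ref{main} uses their
parametrization. Mehta \cite{Meh} encoded piecewise linear fixed point
problems in dimension $k$ by games of rank $k+1$, in order to prove a
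hardness result. Turning points of a domain into pure strategies, so
that equilibria track fixed points, is a device of McLennan and Tourky
\cite{MT} and of Govindan and Wilson \cite{GW05}. Here we need an
encoding that loses nothing in rank, and that controls the whole
equilibrium set together with its indices.

The paper is organized as follows. Section 2 collects the definitions
and the known results that we use. Section 3 contains the proof of
Theorem~\ref{main}, and Section 4 that of Theorem~\ref{second}.
Section 5 lists some remaining questions.

\section{Games, indices and complexes}

A \textit{compact polyhedron} is a finite union of convex polytopes in
a Euclidean space, and PL stands for piecewise linear. For a finite
set $I$ we write $\Delta_I$ for the simplex of probability vectors on
$I$.

\begin{defn}
A \textit{two-player game} is a pair $(A,B)$ of real $I\times J$
matrices. A vector $x\in\Delta_I$ is a \textit{best reply} to
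$y\in\Delta_J$ if it maximizes $x^TAy$, and $y$ is a best reply to $x$
if it maximizes $x^TBy$. The \textit{equilibrium set} $\NE(A,B)$
consists of the pairs $(x,y)$ of mutual best replies. The game is
\textit{symmetric} if $B=A^T$, and in that case we put
$\Sym(A)=\{x:(x,x)\in\NE(A,A^T)\}$.
\end{defn}

A vector is a best reply if and only if every pure strategy in its
support is one. Sorting equilibria by their supports shows that
$\NE(A,B)$ is a compact polyhedron. Three-player games are defined in
the same way, by three payoff functions on a product of three
simplices, each affine in every factor separately.

Every component $C$ of $\NE(A,B)$ has an integer \textit{index}
$\ind(C)$, which is unchanged when a constant is added to all payoffs.
We use the following standard properties
\cite{Sha,Rit,GW97,Sch}.

\begin{prop}\label{indexfacts}
\leavevmode
\begin{enumerate}
\item[(i)] Let $O$ be an open neighborhood of $C$ whose closure
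contains no equilibrium outside $C$. For every game sufficiently close
to $(A,B)$, no equilibrium lies on the boundary of $O$, and the indices
of the components inside $O$ sum to $\ind(C)$.
\item[(ii)] Suppose that $A$ and $B$ have positive entries. Let $(x,y)$
be an equilibrium whose supports $I'$ and $J'$ both have size $s$ and
are exactly the sets of pure best replies. If the submatrices
$A_{I'J'}$ and $B_{I'J'}$ are nonsingular, then $(x,y)$ is isolated and
has index
\[
(-1)^{s+1}\sign\big(\det A_{I'J'}\,\det B_{I'J'}\big).
\]
\end{enumerate}
\end{prop}

Let $f$ be a PL map from a cube into its interior, and let $X_j$ be a
component of its fixed point set $\Fix(f)$. The \textit{fixed point
index} of $X_j$ is the Brouwer degree of $\id-f$ over $0$ on a small
open neighborhood of $X_j$.

The next statement is a special case of Smale's Vietoris theorem
\cite{Sma}, applied to each component and combined with Whitehead's
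theorem.

\begin{prop}\label{vietoris}
Let $E$ be a compact polyhedron and let $\pi$ be the restriction to $E$
of a linear map. If every fiber of $\pi$ is convex, then
$\pi:E\to\pi(E)$ is a homotopy equivalence.
\end{prop}

Finally, let $G$ be a finite graph with vertex set $V$, in which loops
are allowed. The complex $\Hom(K_2,G)$ is the union of the products
$\Delta_{I}\times\Delta_{J}\subset\Delta_V\times\Delta_V$ over all
nonempty $I,J\subset V$ such that every vertex of $I$ is adjacent to
every vertex of $J$. For Theorem~\ref{second}(a) we need the following
case of a theorem of Dochtermann \cite{Doc}.

\begin{prop}\label{hom}
Let $X$ be a finite simplicial complex, and let $G$ be the
$1$-skeleton of its second barycentric subdivision, with a loop added
at each vertex. Then $\Hom(K_2,G)\simeq X$.
\end{prop}

\section{Proof of the main theorem}

We prove Theorem~\ref{main} in the following more precise form.

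\begin{thm}
Let $k\geq 1$. The equilibrium set of a game of rank at most $k$ admits
a linear map to $\R^k$ that is a homotopy equivalence onto its image.
Every nonempty compact polyhedron $X\subset\R^k$ is such an image. For
$k\ge2$ the indices of the components lying over $X_1,\dots,X_r$ can be
any integers $i_1,\dots,i_r$ with sum $1$.
\end{thm}

\begin{proof}
The first assertion follows from Lemma~\ref{project} and
Proposition~\ref{vietoris}. Given $X$, Lemma~\ref{fixed} provides a PL
map $f$ with $\Fix(f)=X$ and, for $k\ge 2$, with fixed point indices
$i_j$. Definition~\ref{game} associates to $f$ a game of rank at most
$k$. By Lemma~\ref{equilibria} its equilibrium set maps linearly onto
$X$ with convex fibers, so Proposition~\ref{vietoris} applies again.
Lemma~\ref{index} identifies the indices.
\end{proof}

We now prove the lemmas, starting with the restriction imposed by
rank.

\begin{lemma}\label{project}
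Suppose $A+B=\sum_{i=1}^k a_ib_i^T$. Then the map
$\NE(A,B)\to\R^k$ given by $(x,y)\mapsto(x^Ta_1,\dots,x^Ta_k)$ has
convex fibers.
\end{lemma}

\begin{proof}
Fix $\lambda\in\R^k$ and put $M=A-\sum_i\lambda_i\mathbf 1b_i^T$. The
matrices $M$ and $A$ give the first player the same best replies. If
$x^Ta_i=\lambda_i$ for all $i$, then $x^TB=-x^TM$. So the fiber over
$\lambda$ is the intersection of an affine subspace with $\NE(M,-M)$.
The latter set is convex, being the product of the sets of optimal
strategies of a zero-sum game.
\end{proof}

For the rest of this section, $X\subset\R^k$ is a nonempty compact
polyhedron and $S=[-b,b]^k$ is a cube containing $X$ in its interior.
Robbins \cite{Rob} observed that every nonempty closed subset of a ball
is a fixed point set. We need a PL version with prescribed indices.

\begin{lemma}\label{fixed}
There is a PL map $f:S\to\inter S$ with $\Fix(f)=X$. If $k\ge2$ and
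$i_1+\dots+i_r=1$, then $f$ can be chosen so that $X_j$ has fixed point
index $i_j$ for every $j$.
\end{lemma}

\begin{proof}
We first find a PL map $g:S\to\R^k$ whose zeros lie in $X$, and such
that $g_i(p)>0$ when $p_i=b$ and $g_i(p)<0$ when $p_i=-b$. Pick points
$a_j\in X_j$. For $k=1$ take $g(p)=p-a_1$.

For $k\ge2$ choose disjoint small cubes $D_j\subset\inter S$ centered
at the $a_j$. Let $g$ be the identity on $\partial S$, and a PL map
$\partial D_j\to\R^k\setminus\{0\}$ of degree $i_j$ on each
$\partial D_j$. The oriented manifold $S\setminus\bigcup_j\inter D_j$
is connected, and the total degree of $g$ on its boundary is
$1-\sum_j i_j=0$. By Hopf's extension theorem, $g$ extends over this
manifold without zeros. Interpolating on a fine triangulation makes the
extension PL without creating zeros or changing the boundary values.
Extend $g$ conically over $D_j$, with $g(a_j)=0$. The zeros of $g$ are
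now the points $a_j$, and their local degrees are the $i_j$.

Let $d(p)$ be the $\ell_\infty$-distance from $p$ to $X$. This is a PL
function. Define $F:S\to\R^k$ by
\[
F_i=\max\{-d,\min\{d,g_i\}\}.
\]
Then $F$ vanishes on $X$. Off $X$ we have $g\ne0$, and each $F_i$ has
the same sign as $g_i$. Hence the zero set of $F$ is $X$, and the
linear homotopy from $F$ to $g$ has no zeros off $X$. In particular $F$
and $g$ have the same degree near each $X_j$.

Put $f=\id-\varepsilon F$, where $1/\varepsilon$ is a positive
Lipschitz constant for $F$. It remains to check that
$f(S)\subset\inter S$. Given $p\in S$, let $p'$ be obtained by
replacing $p_i$ with $b$. Then
\[
f_i(p)\le p_i+(b-p_i)-\varepsilon F_i(p')<b,
\]
and in the same way $f_i(p)>-b$.
\end{proof}

Next we subdivide $S$ so that its simplices can serve as sets of best
replies.

\begin{lemma}\label{subdivide}
For every PL map $f:S\to S$ there are a triangulation $T$ of $S$ and a
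convex function $h:S\to\R$ with the following properties. Both $f$ and
$h$ are affine on every simplex of $T$, and for each $u\in\R^k$ the
maximizers of $\langle u,p\rangle-h(p)$ over $p\in S$ form a simplex
$\sigma(u)$ of $T$.
\end{lemma}

\begin{proof}
Choose hyperplanes $\{\ell_i=0\}$ that cut $S$ into cells on which $f$
is affine. These cells are the domains of linearity of the convex
function $\sum_i|\ell_i|$, so they form a regular subdivision. Perturb
the values of this function at the vertices of the cells by small
generic amounts, and let $h$ be the lower convex envelope of the
resulting points. Its faces project to a triangulation $T$ refining the
subdivision (see \cite[Section 2.3]{DRS}). A set of maximizers as in
the statement is the projection of one such face.
\end{proof}

Fix such $T$ and $h$, and let $V$ be the vertex set of $T$. Let $L$ be
the largest Euclidean norm of a gradient of $h$ on a $k$-simplex, so
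that $h$ is $L$-Lipschitz. Choose a $k$-simplex $U\subset\R^k$, with
vertices $u_0,\dots,u_k$, containing the ball of radius $L+1$ about the
origin.

\begin{defn}\label{game}
The game $\Gamma_f=(A,B)$ has rows indexed by $v\in V$, columns indexed
by $j\in\{0,\dots,k\}$, and payoffs
\[
A_{vj}=\langle u_j,v\rangle-h(v),\qquad
B_{vj}=\langle u_j,f(v)-v\rangle+h(v).
\]
For mixed strategies $x$ and $y$ we write $\pi(x)=\sum_v x_vv$ and
$u(y)=\sum_j y_ju_j$.
\end{defn}

Since $A_{vj}+B_{vj}=\langle u_j,f(v)\rangle$, this game has rank at
most $k$. The map $y\mapsto u(y)$ is an affine bijection onto $U$. For
$p\in S$, let $x(p)\in\Delta_V$ be the vector of barycentric
coordinates of $p$ in $T$, and let
\[
\partial h(p)=\{u\in\R^k: h(q)\ge h(p)+\langle u,q-p\rangle
\text{ for all }q\in S\}.
\]
Thus $u\in\partial h(p)$ if and only if $p\in\sigma(u)$.

\begin{lemma}\label{equilibria}
The equilibria of $\Gamma_f$ are the pairs $(x(p),y)$ with $f(p)=p$ and
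$u(y)\in\partial h(p)$. In particular $(x,y)\mapsto\pi(x)$ maps
$\NE(\Gamma_f)$ onto $\Fix(f)$ with convex fibers.
\end{lemma}

\begin{proof}
Write $u=u(y)$. The pure best replies to $y$ are the vertices of
$\sigma(u)$. So $x$ is a best reply to $y$ exactly when $x=x(p)$ for a
point $p$ with $u\in\partial h(p)$.

Suppose this holds. Since $f$ and $h$ are affine on simplices, the
payoff of the second player from a strategy $y'$ is
\[
\langle u(y'),f(p)-p\rangle+h(p).
\]
If $f(p)=p$, every $y'$ is a best reply. Otherwise
\[
\langle u,f(p)-p\rangle\le h(f(p))-h(p)\le L\,|f(p)-p|,
\]
whereas some point of $U$ has inner product $(L+1)|f(p)-p|$ with
$f(p)-p$. So in that case $y$ is not a best reply.

The fiber over a fixed point $p$ is an affine copy of the convex set
$\partial h(p)\cap U$. It is nonempty, since it contains the gradient
of $h$ on any $k$-simplex containing $p$.
\end{proof}

The last step is to compare the two notions of index.

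\begin{lemma}\label{index}
Suppose $f(S)\subset\inter S$. The component of $\NE(\Gamma_f)$ lying
over a component $X_j$ of $\Fix(f)$ has index equal to the fixed point
index of $X_j$.
\end{lemma}

\begin{proof}
Choose an open set $N\supset X_j$ in $\inter S$ whose closure contains
no other fixed point, and let $O=\{(x,y):\pi(x)\in N\}$. For small
$w\in\R^k$ the map $f+w$ takes $S$ into $S$ and is affine on the
simplices of $T$. We form $\Gamma_{f+w}$ with the same $T$, $h$ and
$U$.

For almost every $w$, each solution of $p-f(p)=w$ lies in the interior
of a $k$-simplex on which $I-Df$ is nonsingular. Fix a sufficiently
small such $w$. The fixed point index of $X_j$ is the sum of
$\sign\det(I-Df(p))$ over the solutions $p\in N$. By
Proposition~\ref{indexfacts}(i) and Lemma~\ref{equilibria}, it suffices
to show that exactly one equilibrium of $\Gamma_{f+w}$ lies over each
such $p$, and that its index is this sign.

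Let $\sigma$ be the $k$-simplex containing $p$, and write
$h(q)=\langle g,q\rangle+\alpha$ on $\sigma$. Then
$\partial h(p)=\{g\}$ and $g\in\inter U$. So there is a unique
equilibrium $(x,y)$ over $p$. Its supports are the $k+1$ vertices of
$\sigma$ and all $k+1$ columns, and these are exactly the pure best
replies.

Add a constant $c$ that makes all payoffs positive, and let $A'$ and
$B'$ be the submatrices on the supports. With $\Phi=f+w-\id$, their
entries are
\[
A'_{vj}=(v,\,c-\alpha)\cdot(u_j-g,\,1),\qquad
B'_{vj}=(\Phi(v),\,h(v)+c)\cdot(u_j,\,1).
\]
Let $D\ne0$ be the determinant with rows $(v,1)$, where $v$ runs over
the vertices of $\sigma$. Let $E\neq0$ be the determinant with columns
$(u_j,1)$. Translating all the $u_j$ by $-g$ does not change $E$, so
\[
\det A'=(c-\alpha)\,D\,E .
\]

The determinant with rows $(\Phi(v),1)$ equals $\det(Df-I)\,D$. More
generally, the determinant with rows $(\Phi(v),t_v)$ equals
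$\big(\sum_v x_vt_v\big)\det(Df-I)\,D$. Indeed, both expressions are
linear in $t$ and agree at $t=\mathbf 1$. Both vanish when $t$ is one
of the first $k$ columns, because $\sum_vx_v\Phi(v)=0$. These $k+1$
vectors form a basis, which proves the formula. Hence
\[
\det B'=(h(p)+c)\det(Df-I)\,D\,E .
\]
The numbers $c-\alpha$ and $h(p)+c$ are the two equilibrium payoffs, so
they are positive. By Proposition~\ref{indexfacts}(ii) the index of
$(x,y)$ is
\[
(-1)^{k+2}\sign\det(Df-I)=\sign\det(I-Df).\qedhere
\]
\end{proof}

\section{Small payoffs and homeomorphism types}

\begin{proof}[Proof of Theorem~\ref{second}]
Lemma~\ref{clique} gives a matrix $A$ with entries in $\{-1,0,1\}$ such
that $\NE(A,A^T)\simeq X$ and $\Sym(A)$ is homeomorphic to $X$. This
proves (a). Applying Lemma~\ref{three} to $A$ proves (b).

For (c), suppose that a component $C$ is homeomorphic to
$Y\times[0,1]^{n-1}$, and triangulate $C$ by linear simplices. The
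points $z$ with $H_n(C,C\setminus z)\cong\Z^2$ form an open
$(n-1)$-cell. This set avoids the interiors of the $n$-simplices, and
by dimension it is not contained in the $(n-2)$-skeleton. So it
contains an interior point of an $(n-1)$-simplex. That simplex must lie
in exactly three $n$-simplices, contrary to Lemma~\ref{branch}.
\end{proof}

The first game rewards adjacency and has one additional safe strategy.
Both devices are familiar from the hardness proofs in \cite{GZ,CS}. We
arrange the payoffs so that the safe strategy creates no new component.

\begin{lemma}\label{clique}
For every nonempty finite simplicial complex $X$ there is a square
matrix $A$ with entries in $\{-1,0,1\}$ such that
$\NE(A,A^T)\simeq X$ and $\Sym(A)$ is homeomorphic to $X$.
\end{lemma}

\begin{proof}
Let $G$ be the graph of Proposition~\ref{hom}, with vertex set $V$. Fix
a vertex $o$, and let $N$ be its set of neighbors, which includes $o$.
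Index $A$ by $V\cup\{*\}$. For $v,w\in V$ put $A_{vw}=0$ if $v$ and $w$
are adjacent and $A_{vw}=-1$ otherwise. Let the row of $*$ be zero. Put
$A_{o*}=1$, and $A_{v*}=-1$ for $v\in V\setminus\{o\}$.

First consider pairs $(x,y)$ with $x_*=y_*=0$. Against $x$ or $y$, no
strategy earns more than $0$, and $*$ earns $0$. So such a pair is an
equilibrium exactly when it lies in $\Hom(K_2,G)$.

Now let $(x,y)$ be an equilibrium with $x_*>0$. Every vertex other than
$o$ earns a negative payoff against $x$, so $\supp y\subset\{o,*\}$. If
$y_*>0$, then in the same way $\supp x\subset\{o,*\}$. But then $o$
earns $x_*>0$ against $x$, and $*$ is not a best reply. Hence $y$ is
the pure strategy $o$, and $\supp x\subset N\cup\{*\}$. Conversely,
all such pairs are equilibria. By symmetry,
\[
\NE(A,A^T)=\Hom(K_2,G)\ \cup\ \big(\Delta_{N\cup\{*\}}\times\{o\}\big)
\ \cup\ \big(\{o\}\times\Delta_{N\cup\{*\}}\big).
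\]
Each of the last two simplices meets the rest of this set in one facet.
So $\NE(A,A^T)$ deformation retracts onto $\Hom(K_2,G)\simeq X$.

The same description shows that $\Sym(A)$ consists of the vectors
supported on cliques of $G$. A barycentric subdivision is the clique
complex of its $1$-skeleton, so this set is homeomorphic to $X$.
\end{proof}

With three players we can force everyone to use the same mixed
strategy.

\begin{lemma}\label{three}
Let $A$ be an $I\times I$ matrix. Consider the game in which three
players choose $x,y,z\in\Delta_I$ and receive, respectively,
\[
\langle x,\,y-z+\varepsilon Ay\rangle,\qquad
\langle y,\,z-x+\varepsilon Az\rangle,\qquad
\langle z,\,x-y+\varepsilon Ax\rangle .
\]
For sufficiently small $\varepsilon>0$ its equilibrium set is
$\{(x,x,x):x\in\Sym(A)\}$.
\end{lemma}

\begin{proof}
A triple $(x,x,x)$ is an equilibrium exactly when $x\in\Sym(A)$. We
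must show that there are no other equilibria.

Let $Z$ be the set of tuples $(x,y,z,c_1,c_2,c_3)$, with
$c_i\in[-1,1]^I$, such that $x$, $y$ and $z$ maximize over $\Delta_I$
the inner products with $y-z+c_1$, $z-x+c_2$ and $x-y+c_3$,
respectively. Sorting by supports shows that $Z$ is a compact
polyhedron. Consider the PL functions
\begin{align*}
\delta&=\|x-y\|_1+\|y-z\|_1+\|z-x\|_1,\\
\gamma&=\|c_1-c_2\|_1+\|c_2-c_3\|_1+\|c_3-c_1\|_1 .
\end{align*}

We claim that $\gamma=0$ implies $\delta=0$ on $Z$. Suppose that all
$c_i$ equal $c$. Let $F$ be the face of $\Delta_I$ on which
$\langle c,\cdot\rangle$ attains its maximum $\mu$. For $q\in F$ the
three numbers
\[
\langle x-q,\,y-z+c\rangle,\quad
\langle y-q,\,z-x+c\rangle,\quad
\langle z-q,\,x-y+c\rangle
\]
are nonnegative, and their sum is $\langle x+y+z,c\rangle-3\mu\le0$.
So $x,y,z\in F$, and all three numbers vanish for every $q\in F$.
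Taking $q=y$ and $q=z$ in the first one and subtracting gives
$|y-z|^2=0$. In the same way $z=x$, which proves the claim.

Triangulate $Z$ so that $\delta$ and $\gamma$ are affine on every
simplex. By the claim there is a constant $K$ with $\delta\le K\gamma$
at all vertices, and hence on all of $Z$. For small $\varepsilon$, an
equilibrium gives a point of $Z$ with
$(c_1,c_2,c_3)=(\varepsilon Ay,\varepsilon Az,\varepsilon Ax)$. At this
point $\gamma\le\varepsilon\|A\|\delta$, where $\|A\|$ is the
$\ell_1$ operator norm. If $K\varepsilon\|A\|<1$, then $\delta=0$.
\end{proof}

The obstruction for two players comes from a local description of the
equilibrium set. It is closely related to the results of \cite{Jan} on
the way maximal Nash subsets meet.

\begin{lemma}\label{local}
Let $(x,y)\in\NE(A,B)$ and put $\beta(\xi,\eta)=-\xi^T(A+B)\eta$. There
are convex polyhedral cones $P$ and $Q$, with $\beta\ge0$ on
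$P\times Q$, such that near the origin $\NE(A,B)-(x,y)$ coincides with
\[
Z=\{(\xi,\eta)\in P\times Q:\beta(\xi,\eta)=0\}.
\]
\end{lemma}

\begin{proof}
The sets
\[
P_0=\{x':(x',y)\in\NE(A,B)\},\qquad Q_0=\{y':(x,y')\in\NE(A,B)\}
\]
are convex polytopes. Let $P$ and $Q$ be the cones generated by $P_0-x$
and $Q_0-y$.

If $(x',y')$ is close to $(x,y)$, its supports contain those of
$(x,y)$, and the pure best replies to $x'$ and $y'$ are among those to
$x$ and $y$. So every equilibrium close to $(x,y)$ lies in
$P_0\times Q_0$.

Now let $(x',y')\in P_0\times Q_0$. Then $x$ is a best reply to $y'$,
and $y$ is a best reply to $x'$. The largest gains that the players can
make by deviating from $(x',y')$ are therefore $(x-x')^TAy'$ and
$x'^TB(y-y')$. Since $(x-x')^TAy=0$ and $x^TB(y-y')=0$, these two
nonnegative numbers sum to $\beta(x'-x,y'-y)$. This sum vanishes
exactly when $(x',y')$ is an equilibrium.
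\end{proof}

\begin{lemma}\label{branch}
Let $C$ be a component of $\NE(A,B)$ of dimension $n\ge1$, triangulated
by linear simplices. Then every $(n-1)$-simplex lies in at most two
$n$-simplices.
\end{lemma}

\begin{proof}
Let $\tau$ be an $(n-1)$-simplex lying in $t$ simplices of dimension
$n$. Apply Lemma~\ref{local} at a relative interior point of $\tau$.
The cone $Z$ is the union of the linear space $W$ parallel to $\tau$
and $t$ distinct $n$-dimensional half-spaces bounded by $W$.

Let $L_P$ and $L_Q$ be the largest linear subspaces in $P$ and $Q$, and
put $L=L_P\times L_Q$. Since $\beta\ge0$ on $P\times Q$, it vanishes on
$L_P\times Q$ and on $P\times L_Q$. Hence $Z+L=Z$. Also $W\subset L$,
because $W$ is a linear subspace contained in $P\times Q$.

If $L\ne W$, then $\dim L\ge n\ge\dim Z$. In this case $Z=L$ and $t=2$.

If $L=W$, then $Z/L$ consists of the origin and $t$ rays. It contains
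the pointed cones $P/L_P$ and $Q/L_Q$, so each of these is a point or a
ray. If one of them is a point, then $t\le1$. If both are rays, their
product is a quadrant, on which $\beta$ is a multiple of the product of
the two coordinates. The multiple is nonzero because
$\dim(Z/L)\le1$. So $Z/L$ is the union of the two axes, and $t=2$.
\end{proof}

\section{Further questions}

We have not classified the equilibrium sets of two-player games up to
homeomorphism. By Lemma~\ref{branch}, a one-dimensional component is an
arc or a circle. That lemma gives no obstruction for manifolds.

\begin{question}
Which closed manifolds are homeomorphic to an equilibrium component of
a two-player game? Does every closed surface occur?
\end{question}

The games of Theorem~\ref{main} have the least possible rank, but we
have no control over the size of their payoffs. Those of
Theorem~\ref{second}(a) have small payoffs, but we do not prescribe
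their indices.

\begin{question}
Can the homotopy types and the indices of all components be prescribed
simultaneously in a two-player game with payoffs in $\{0,1\}$?
\end{question}

\end{document}
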